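\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf Hydrodynamic screening on fractal walls is not Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have suggested that the viscous stress on a fractal wall is
distributed like the harmonic measure and obeys an analogue of Makarov's
theorem. We prove that neither property holds in general. On Koch walls
of small angle, deterministic or random, the stress follows the
{\it square} of the Laplacian charge. We obtain all joint moments of the
two quantities to leading order in the angle, uniformly in the number of
generations. To this order the information dimension of the stress is
$4-3D_f$, where $D_f$ is the dimension of the wall, and stress and charge
concentrate on disjoint sets. We then construct self-similar walls on
which the information dimension of the stress is arbitrarily close to any
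prescribed number between 0 and 2. No nontrivial universal bound
therefore exists in either direction.
\end{abstract}

\maketitle

Fields that vanish on an irregular boundary reach it very unevenly. For
the Laplace equation in the plane this screening obeys a universal law,
the theorem of Makarov \cite{Makarov}: {\it the harmonic measure of a
simply connected domain has dimension 1}, whatever the dimension of the
boundary. Andrade, Ara\'ujo, Filoche and Sapoval \cite{Andrade} simulated
slow flow between Koch prefractals. They found the wall stress roughly
proportional to the harmonic measure, and conjectured that hydrodynamic
screening is governed by a principle of the same kind. We know of no
later proof or disproof. Flow past Koch boundaries has been pursued
computationally \cite{Naqvi}, while the regularity theory of
Ref.~\cite{Higaki} for fractal walls concerns scales larger than the
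roughness. Anomalous dimensions are known for harmonic measure in space
\cite{Wolff} and for the $p$-Laplacian \cite{Bennewitz}, but those
results use a maximum principle, which Stokes flow lacks. Here we first
derive the law that replaces proportionality on weakly rough fractal
walls. We then show that on general self-similar walls the dimension of
the stress is unconstrained.

Both problems are posed in the region $\Omega$ above a simple curve
$\Gamma$ of period $L=1$ in the plane $z=x+iy$. Channels and inertia are
added later. The potential $u$ is harmonic, vanishes on $\Gamma$ and has
$u-y$ bounded. The charge density is $\sigma=|\nabla u|$ on $\Gamma$. The
stream function $\psi_*$ of the unit shear flow is periodic and
biharmonic, vanishes with its gradient on $\Gamma$, and has
$\nabla^2(\psi_*-y^2/2)$ square integrable over a period. Here $\nabla^2$
is the Hessian and $\Delta$ the Laplacian. With $\omega=\Delta\psi_*$,
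the wall stress is $\tau=|\partial v_\parallel/\partial n|=|\omega|$. As
in Ref.~\cite{Andrade}, let $\phi_S^i$ and $\phi_L^i$ be the fractions of
the total stress and charge carried by segment $i$, of length $\ell_i$,
of one period of a prefractal wall. For either distribution we put
\begin{equation}
D_1=\frac{\sum_i\phi^i\ln\phi^i}{\sum_i\phi^i\ln\ell_i},\qquad
D_q=\frac{\ln\sum_i(\phi^i)^q}{(q-1)\ln\ell},\qquad
L_a=\frac{\ell}{\sum_i(\phi^i)^2}.
\label{defs}
\end{equation}
The last two quantities are used only when all $\ell_i$ equal $\ell$.

We extend every stream function $\psi$ by zero to the solid, so that it
is locally in $H^2$, and write $E(A)=\|\nabla^2\psi\|_{L^2(A)}$. Our
walls are polygons or quasicircles. For these, a cutoff and Poincar\'e's
inequality show that such functions are local $H^2$ limits of functions
supported away from the wall. Since the wall is connected, Poincar\'e's
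inequality holds for $\psi$ and $\nabla\psi$ in every annulus that it
crosses. Caccioppoli's inequality and hole filling \cite{Widman} then
give an absolute $\nu\in(0,1/8]$ such that, for any no-slip Stokes flow,
\begin{equation}
E(B(z,\varrho))\le C(\varrho/R)^{2\nu}E(B(z,R)),
\qquad z\in\Gamma,\quad \varrho\le R.
\label{hole}
\end{equation}
Throughout, $C$ and $c$ are positive constants independent of the
generation, and $\asymp$ means equality up to such constants.

Let $f$ map the half-plane $\zeta=\xi+i\eta$, $\eta>0$, conformally onto
$\Omega$, with $f(\zeta+1)=f(\zeta)+1$. Put $h=\ln|f'|$, so that
$|\nabla u|=e^{-h}$, and measure the roughness per scale by
$\delta=\sup\eta|\nabla h|$. Derivatives multiplied by powers of $\eta$
are always taken in $\zeta$. Our first result is a square law.

\medskip\noindent
{\bf (I)} {\it There are absolute constants $\delta_0$ and $C$ such that,
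if $\delta\le\delta_0$, then $\omega>0$ and}
\begin{equation}
\omega=|\nabla u|^2\,v_*,\qquad \eta|\nabla\ln v_*|\le C\delta^2 .
\label{square}
\end{equation}

\noindent
Thus $\tau=\sigma^2v_*$ on a prefractal. The correction $\ln v_*$ changes
by only $O(\delta^2)$ per scale, whereas $\ln|\nabla u|$ changes by up to
$\delta$. For one infinitesimal ripple the factor two is familiar from
linear theory (see, e.g., Ref.~\cite{Charru}). The content of
Eq.~(\ref{square}) is its uniformity over arbitrarily many scales.

To prove (I) we transplant the problem to the half-plane, as is done in
studying the positivity of clamped plates \cite{Gazzola}. It will be
useful to allow a force. Let $\psi$ be periodic and no-slip, with
$\nabla^2(\psi-\mathrm{const}\cdot y^2)\in L^2$. Suppose that
$F=\Delta_z^2\psi$ is smooth in $\Omega$, vanishes for large $\eta$, and
satisfies $\eta^2|f'|^4|F|\le A\eta^\nu$. We claim that
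$v=\Delta_\zeta\psi=e^{2h}\Delta_z\psi$ obeys
\begin{equation}
\eta|\nabla v|\le C\delta^2|v|+CA\eta^\nu .
\label{key}
\end{equation}
It suffices to treat smooth walls. Indeed, the domains
$f(\{\eta>\epsilon\})$ satisfy the same hypotheses and increase to
$\Omega$, so their variational solutions converge in energy and locally
smoothly. Because $h$ is harmonic,
\begin{equation}
\Delta v=4\nabla h\cdot\nabla v-4|\nabla h|^2v+|f'|^4F .
\label{veq}
\end{equation}
Boggio's Green function \cite{Gazzola} for the clamped half-plane is
\[
G=\frac1{8\pi}\Big[|\zeta-\zeta'|^2
\ln\Big|\frac{\zeta-\zeta'}{\zeta-\bar\zeta'}\Big|+2\eta\eta'\Big],
\qquad
(\partial_\xi-i\partial_\eta)\Delta G
=-\frac{2\eta'^2}{\pi(\zeta-\zeta')(\zeta-\bar\zeta')^2}.
\]
The source $\Delta v$ decays exponentially in $\eta$. The difference
$\psi-\int G\Delta v\,dA'$ is periodic, biharmonic, clamped and of
quadratic growth, hence a multiple of $\eta^2$. Therefore
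\begin{equation}
\eta|\nabla v(\zeta)|\le\int k(\zeta,\zeta')\,\eta'^2|\Delta v(\zeta')|\,dA',
\qquad k=\frac{\eta}{|\zeta-\zeta'||\zeta-\bar\zeta'|^2}.
\label{kernel}
\end{equation}
The distance $d_H$ of the hyperbolic metric $|d\zeta|/\eta$ satisfies
$e^{d_H}\le|\zeta-\bar\zeta'|^2/(\eta\eta')$, so
$\int k\,e^{3d_H/4}dA'\le C$. Fix $\zeta_0$ and let
$M=\sup\eta|\nabla v|e^{-d_H(\zeta,\zeta_0)/2}$, which is finite.
Integration along geodesics gives $|v|\le|v(\zeta_0)|+2Me^{d_H/2}$, and we
also have $\eta^\nu\le\eta_0^\nu e^{d_H/2}$. Equations (\ref{veq}) and
(\ref{kernel}), with the triangle inequality for $d_H$, give
\[
M\le C\big[\delta M+\delta^2(|v(\zeta_0)|+M)+A\eta_0^\nu\big].
\]
For small $\delta$ the terms in $M$ are absorbed, which proves
Eq.~(\ref{key}). For $\psi_*$ we have $A=0$ and $v_*\to1$ at infinity. By
Gronwall's inequality $v_*$ cannot vanish, and (I) follows.

The same inequality compares any local flow with the shear flow. Let $B$
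be a fixed small disc centered on $\Gamma$, and let $\psi$ be a no-slip
Stokes flow in $2B$ with $E(2B)\le1$. Let $\chi$ be a cutoff in
$\frac32B$ equal to 1 on $B$. By Eq.~(\ref{hole}) and interior estimates,
$|\nabla^j\psi|\le Cd^{1+2\nu-j}$ for $j\le3$, where $d\asymp\eta|f'|$ is
the distance to the wall. Hence $|\Delta^2(\chi\psi)|\le Cd^{2\nu-2}$.
Since $|f'|\le C\eta^{-\delta}$ there, the periodic extension of
$\chi\psi$ satisfies the hypothesis of Eq.~(\ref{key}) with $A\le C$. Put
$\mathcal R=\Delta_z(\chi\psi)/\omega$, and apply Eq.~(\ref{key}) at
$\zeta_0$ to $\chi\psi-\mathcal R(\zeta_0)\psi_*$, whose $v$ vanishes at
that point. As $v_*\ge c\eta^{C\delta^2}$ near the wall, and
$\mathcal R=0$ far from it, we get for small $\delta$
\begin{equation}
\eta|\nabla\mathcal R|\le C\eta^{\nu/2},\qquad
|\Delta_z(\chi\psi)|\le C\omega .
\label{compare}
\end{equation}

We now turn to Koch walls. Fix $N\ge2$ and let $\Gamma_0$ be the real
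axis, divided into unit segments. Obtain $\Gamma_{k+1}$ by replacing each
segment of $\Gamma_k$, periodically, by a chain of $N$ segments with the
same ends. We require only that all segments of $\Gamma_k$ have the same
length and that consecutive ones turn by at most $\theta$. The chains may
vary from place to place, so the results hold for every realization of a
random construction of this type. Let $P_k$ be the perimeter of one
period of $\Gamma_k$.

\medskip\noindent
{\bf (II)} {\it For real $p,q$ in a bounded range, $\theta$ small enough
and every $n$, one period of $\Gamma_n$ satisfies}
\begin{equation}
\int\tau^q\sigma^p\,dl=P_n^{\,s}\,e^{O(\theta^2+n\theta^3)},
\qquad s=(2q+p-1)^2-4q .
\label{moments}
\end{equation}
{\it The threshold and the constants depend only on $N$ and on the range.
Replacing $\tau$ and $\sigma$ by their averages over each segment changes
the integral by a bounded factor.}
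\medskip

For a genuinely fractal wall $\ln P_n\asymp n\theta^2$, so the error in
the exponent is of relative order $\theta+1/n$. Up to factors
$e^{O(1+n\theta^3)}$, Eq.~(\ref{moments}) gives
\begin{equation}
\int\tau\,dl\simeq P_n^{-3},\quad
L_a^S\simeq P_n^{-7},\quad L_a^L\simeq P_n^{-1},\quad
\sum_i\sqrt{\phi_S^i\phi_L^i}\simeq P_n^{-1/4}.
\label{powers}
\end{equation}
Unlike the charge, the total shear stress is not conserved under
refinement, but decays geometrically. The hydrodynamic active length is
the seventh power of the Laplacian one. By the last relation, the
segments with $\phi_S^i>\phi_L^i$ carry in the limit all of the stress
and none of the charge. With $D_f=1+\ln P_n/\ln(1/\ell)$ we also obtain
\begin{equation}
D_q^S=1-(4q-1)(D_f-1),\qquad D_q^L=1-(q-1)(D_f-1),
\label{spectrum}
\end{equation}
with errors $O((\theta^3+1/n)/|q-1|)$. Since $D_q$ is monotone in $q$,
the choice $q=1\pm\theta^{1/2}$ yields, as $n\to\infty$,
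\begin{equation}
D_1^S=4-3D_f+O(\theta^{5/2}).
\label{info}
\end{equation}
For the usual four-segment Koch curve with base angle $\alpha$, one has
$\theta=2\alpha$ and $P_n=\cos^{-2n}(\alpha/2)$. Then
$D_1^S=1-3\alpha^2/(4\ln4)+O(\alpha^{5/2})$, which is less than 1 for
every small $\alpha>0$.

The proof of (II) adapts the use of Hardy's identity by Becker and
Pommerenke and by Ivrii \cite{Becker}. The Laplacian half of
Eq.~(\ref{spectrum}) is of the type obtained there, and has numerical
counterparts for Koch curves \cite{Grebenkov}. Our additional ingredients
are (I) and a similar estimate for arc length, which we derive first.

Parametrize $\Gamma_k$ by $\gamma_k(t)$ with constant speed $P_k$. Put
$\gamma_k=\gamma_0$ for $k<0$ and $\gamma_k=\gamma$ for $k\ge n$, where
$\gamma$ describes the wall. We allow $n=\infty$. For any $t_0$ and $k$,
write $a=\gamma_k'(t_0+)$ and $X=1+N^k|t-t_0|$. Then
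\begin{equation}
\begin{gathered}
\gamma(t)-\gamma(t_0)=a\,[\,t-t_0+e(t)\,],\\
|e|\le C\theta N^{-k}X^{5/4},\qquad
|\mathrm{Re}\,e|\le C\theta^2N^{-k}X^{5/4}.
\end{gathered}
\label{affine}
\end{equation}
To see this, note that each segment is within $N\theta$ of the direction
of its parent. Hence $\gamma_{j+1}'/\gamma_j'=\exp[iO(\theta)+O(\theta^2)]$
and $\gamma_{j+1}-\gamma_j=\gamma_j'N^{-j}[iO(\theta)+O(\theta^2)]$, with
real $O$ terms. For $X\le2$ we have $\gamma_k'(t)/a=e^{iO(\theta)}$, and
summing the increments over $j\ge k$ gives Eq.~(\ref{affine}). For larger
$X$, apply this case at the level $k'$ with $N^{k-k'}\asymp X$. Then use
$\gamma'_{k'}(t_0+)/a=\exp[iO(\theta\ln X)+O(\theta^2\ln X)]$, absorbing
the logarithms in $X^{1/4}$.

Following Beurling, Ahlfors and Semmes \cite{Beurling}, extend $\gamma$
by $\Phi(t+iy)=\gamma^{(y)}(t)+iy\,\partial_t\gamma^{(y)}(t)$, where
$\gamma^{(y)}$ is the convolution of $\gamma$ with a smooth even bump of
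width $|y|$. This formula reproduces affine maps. For $|y|\asymp N^{-k}$,
Eq.~(\ref{affine}) therefore gives $\partial\Phi=a[1+O(\theta)]$ and
$\bar\partial\Phi=O(\theta)a$. The map $\Phi$ is continuous and its
gradient is locally square integrable, since $P_k\le e^{Ck\theta^2}$. It
is thus quasiregular, and it is a homeomorphism because $\Phi(z)-z$ is
bounded. In particular the wall is a simple curve.

By reflection, $\Phi^{-1}\circ f$ and hence $f$ extend to quasiconformal
maps of the plane with Beltrami coefficients $O(\theta)$. We use two
standard facts \cite{Becker,Astala}. First, a conformal map with such an
extension, of Beltrami coefficient $\mu$, has
$\eta|f''/f'|\le3\|\mu\|_\infty$. So $\delta\le C\theta$. Second, a
$K$-quasiconformal map of the plane sends a ratio $x$ of two distances
from a common point to at most $C\max(x^K,x^{1/K})$. We apply this, with
$K\le5/4$, to the function $t(\xi)$ defined by $f(\xi)=\gamma(t(\xi))$.

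Let $\Lambda>0$ be the Poisson integral of the measure $dt(\xi)$, and put
$U=\ln\Lambda-h$. Given $\zeta_0$, take $t_0=t(\xi_0)$ and choose $k$
with $N^{-k}\asymp t(\xi_0+\eta_0)-t_0$. Then
$\Lambda(\zeta_0)\ge cN^{-k}/\eta_0$, and Harnack's inequality gives
$\eta|\nabla\Lambda|\le\Lambda$. Let $\Pi$ be the Poisson kernel. Since
$f(\zeta)-\zeta$ is bounded and harmonic, Eq.~(\ref{affine}) gives
\[
f'/a=\Lambda+\mathcal E,\qquad
\mathcal E=\int\partial_\xi\Pi(\xi-\xi',\eta)\,e(t(\xi'))\,d\xi' .
\]
The kernel, and $\eta$ times its gradient, are
$O(\eta(\eta+|\xi-\xi'|)^{-3})$, while
$X^{5/4}\le C(1+|\xi'-\xi_0|/\eta_0)^{25/16}$. At $\zeta_0$ it follows
that $\mathcal E/\Lambda$ and $\eta\nabla(\mathcal E/\Lambda)$ are
$O(\theta)$, with real parts $O(\theta^2)$. As
$U=-\ln P_k-\ln|1+\mathcal E/\Lambda|$, we conclude that at $\zeta_0$
\begin{equation}
U=-\ln P_k+O(\theta^2),\qquad \eta|\nabla U|\le C\theta^2 .
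\label{U}
\end{equation}

Now consider $H=\omega^q|f'|^{1-p}e^{sU}$ and its mean
$\mathcal I(\eta)=\int_0^1H\,d\xi$. By Eqs.~(\ref{square}) and (\ref{U}),
$\nabla\ln\omega=-2\nabla h$ and $\nabla\ln\Lambda=\nabla h$, up to
$O(\theta^2/\eta)$. Harmonicity gives
$\Delta\ln\omega=-|\nabla\ln\omega|^2$ and
$\Delta U=-|\nabla\ln\Lambda|^2$. Consequently
\[
\frac{\Delta H}{H}=|\nabla\ln H|^2+\Delta\ln H
=\big[(1-p-2q)^2-4q-s\big]|\nabla h|^2+O(\theta^3/\eta^2).
\]
The value of $s$ in Eq.~(\ref{moments}) cancels the bracket, so
$|\mathcal I''|\le C\theta^3\mathcal I/\eta^2$. We have
$\mathcal I'(\infty)=0$, and
$\mathcal I(\eta')\le\mathcal I(\eta)(\eta'/\eta)^{C\theta}$ for
$\eta'>\eta$. One integration gives
$\eta|\mathcal I'|\le C\theta^3\mathcal I$. On the line $\eta=1$ the
functions $\omega-1$, $\Lambda-1$ and $h$ have zero mean and size
$O(\theta)$, so $\mathcal I(1)=1+O(\theta^2)$. Hence
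\begin{equation}
|\ln\mathcal I(\eta)|\le C\theta^2+C\theta^3\ln(1/\eta),\qquad\eta\le1 .
\label{conserved}
\end{equation}

It remains to reach the wall when $n$ is finite. Let $\mathcal V$ be the
set of preimages of the vertices. The function $f''/f'$ extends by
reflection across $\mathbb R\setminus\mathcal V$ and is bounded by
$\delta/|\eta|$. Apply the maximum principle to
$[(\zeta-\xi_0)^2-R^2]f''/f'$ on discs $|\zeta-\xi_0|<R$ that avoid
$\mathcal V$. This gives
$|\nabla h|\le C\theta/\mathrm{dist}(\zeta,\mathcal V)$. Put
$\varpi=(\eta/\mathrm{dist}(\zeta,\mathcal V))^{1/4}$, so that
$\varpi(\zeta')\le\varpi(\zeta)e^{d_H/2}$. Equations (\ref{square}) and
(\ref{veq}) give $\eta^2|\Delta v_*|\le C\theta^2\varpi v_*$, and
Eq.~(\ref{kernel}) then gives $\eta|\nabla\ln v_*|\le C\theta^2\varpi$.

A segment $J$ of the wall corresponds to an interval of some length
$\eta_J$, and $\eta_J\ge cN^{-2n}$ by the distortion bound. Let $\zeta_J$
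lie at height $\eta_J$ above its center, and let $\hat\xi$ be the
distance from a point $\xi$ of the interval to its ends. For
$Y=q\ln\omega+(1-p)h$ and $\eta\le\eta_J$, vertical integration gives
\[
|Y(\xi+i\eta)-Y(\xi)|\le C\theta\ln[1+(\eta/\hat\xi)^{1/4}].
\]
Taking $\eta=\eta_J$ shows that $e^{Y(\xi)-Y(\zeta_J)}$ and its inverse
are at most $C(\eta_J/\hat\xi)^{1/4}$. Thus
$\int_J\tau^q\sigma^pdl\asymp\eta_Je^{Y(\zeta_J)}$ for all the exponents
concerned, which proves the last assertion of (II). The same two bounds
show that moving the integral of $e^Y$ over the interval up to height
$\eta$ changes it by a relative amount $O((\eta/\eta_J)^{1/4})$. Take
$\eta=\theta^8\min_J\eta_J$. There $U=-\ln P_n+O(\theta^2)$, and
Eq.~(\ref{conserved}) becomes Eq.~(\ref{moments}). This proves (II).

These laws carry over to a periodic channel of fixed width between
$\Gamma_n$ and its mirror image, at a fixed small Reynolds number. The
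steady Navier--Stokes flow then has uniformly bounded energy and tends to
Poiseuille flow as $\theta\to0$, by compactness and uniqueness. Inertia
adds to Caccioppoli's inequality a term
$C\||\nabla\psi|^2\|_{L^2(B(z,\varrho))}\le C\varrho^{1/2}$. Thus
$E(B(z,\varrho))\le C\varrho^{2\nu}$ and the pointwise bounds on
$\nabla^j\psi$ persist. The inertial force is then $O(d^{4\nu-2})$, so
Eq.~(\ref{compare}) persists too. At a fixed small height, $\mathcal R$
tends to the nonzero Poiseuille vorticity. For small $\theta$,
Eq.~(\ref{compare}) therefore gives $|\mathcal R|\asymp1$ on the wall,
uniformly in $n$. The charge also changes only by a bounded factor, by
reflection in the $\zeta$ plane and Harnack's inequality. Hence
Eqs.~(\ref{powers})--(\ref{info}) hold in the channel.

Next we ask whether some weaker form of Makarov's theorem survives, such
as $D_1^S\le1$. We call a wall self-similar if its prefractals are
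obtained by replacing every segment, at every generation, by a similar
copy of one polygonal generator. The segments may have unequal lengths.

\medskip\noindent
{\bf (III)} {\it For every $D\in(0,2)$ and $\varepsilon>0$ there is a
self-similar wall, all of whose prefractals and whose limit are simple
curves, such that the Stokes shear flow has $|D_1^S-D|<\varepsilon$ at
all sufficiently high generations.}
\medskip

The construction exploits the loss of total stress in
Eq.~(\ref{powers}). A fine Koch coating removes the stress from part of a
wall while hardly changing the flow. We coat everything except two
segments hidden inside a chamber.

To keep the pieces apart, let $T$ be the open pentagon with vertices
$(\pm\frac12,0)$, $(0,\beta)$ and $(\pm(\frac12-\beta),-2^{-1/2})$, where
$\beta$ is small. We attach $T$ to the segment $[-\frac12,\frac12]$, with
the fluid above, and a similar copy $T(I)$ to any oriented segment $I$.
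Fix a Koch angle $\alpha$, with ratio $\rho=1/(2+2\cos\alpha)$, small
enough for the estimates below. For small $\alpha$ the four pentagons of
the Koch generator lie in $T$, and their closures meet only at the common
ends of consecutive segments. Let $B_I$ be the disc of radius $2|I|$
about the midpoint of $I$.

The coating acts as follows. {\it Suppose that inside $T(I)$ the wall
consists of one arc for each segment $J$ of the $m$th Koch prefractal on
$I$, joining the ends of $J$ within $T(J)$. Then every no-slip Stokes
flow in $B_I$ satisfies}
\begin{equation}
\sum_JE(B_J)\le C\rho^{cm}E(B_I),
\label{damp}
\end{equation}
{\it where $c$ and $C$ depend only on $\alpha$ and $\beta$.}

To prove this, first take the wall to be the limiting Koch curve
$\Gamma_\infty$. For a segment $J$ of generation $m$, define $\eta_J$ and
$\zeta_J$ from the arc that it subtends, and put
$\omega_J=\omega(\zeta_J)$. Quasiconformal distortion gives
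$|J|\asymp\eta_J|f'(\zeta_J)|$. With $q=1$ and $p=0$, Eq.~(\ref{U}) then
gives $|J|\omega_J\asymp P_m^{-3}\eta_JH(\zeta_J)$. Divide the segments
of one period into $O(m)$ classes according to the dyadic size of
$\eta_J$. In each class the sum of $\eta_JH(\zeta_J)$ is at most
$C\mathcal I(\eta)$ at the corresponding height. Since
$\ln P_m\ge m\alpha^2/4$, Eq.~(\ref{conserved}) yields
\begin{equation}
\sum_J|J|\omega_J\le CmP_m^{-3}e^{Cm\alpha^3}\le C\rho^{cm}.
\label{sumomega}
\end{equation}

Let $\psi$, $B$ and $\chi$ be as in Eq.~(\ref{compare}). The function
$W=\partial_z(\chi\psi)$ vanishes at the ends $z_1,z_2$ of $J$.
Subtracting its linear interpolant at these points from Cauchy's formula
gives
\[
W(z)=\frac1{4\pi}\int
\frac{(z-z_1)(z-z_2)\,\Delta(\chi\psi)(z')}
{(z-z')(z'-z_1)(z'-z_2)}\,dA' .
\]
For $z\in2B_J$ the kernel is a bounded combination of three simple poles,
and it is $O(|J|^2/|z'-z|^3)$ far from $J$. In a quasidisc, the
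hyperbolic distance from $f(\zeta_J)$ to $z'\in B(z_1,R)$, $R\ge|J|$, is
at most $C\ln[R^2/(|J|d(z'))]+C$ \cite{Gehring}. By (I),
$\omega(z')\le C\omega_J[R^2/(|J|d(z'))]^{C\alpha}$. The mean of
$(R/d)^{1/2}$ over this disc is bounded, because $\Gamma_\infty$ is
self-similar of dimension less than $3/2$. So the $L^4$ mean of $\omega$
over the disc is at most $C\omega_J(R/|J|)^{1/2}$. H\"older's inequality
on dyadic annuli and Eq.~(\ref{compare}) give $|W|\le C|J|\omega_J$ on
$2B_J$. Therefore
\begin{equation}
\sum_{2B_J\subset B}\ \sup_{2B_J}|\nabla\psi|\le C_B\,\rho^{cm}E(2B).
\label{ideal}
\end{equation}

Now let $|I|=E(B_I)=1$. Near each of its ends, the Koch arc on $I$ is
invariant under contraction by $\rho$. The arc without its ends is thus
covered by discs $\frac12B$ with $2B\subset T(I)$, in finitely many
configurations up to similarity. For each $j\ge0$, boundedly many of them
have size and distance to the ends $\asymp\rho^j$. For these,
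$E(2B)\le C\rho^{2\nu j}$ by Eq.~(\ref{hole}).

Fix $m_0$, and take any sequence of admissible walls and flows with
$m\to\infty$. A subsequence converges, weakly in $H^2$ and strongly in
$H^1$, to a no-slip flow along the Koch arc in $T(I)$. Consider the
segments $J$ of generation $m_0$. Boundedly many lie within $C\rho^{m_0}$
of the ends of $I$, and Eq.~(\ref{hole}) applies to them. Each of the
others has $2B_J$ inside some $B$, and Caccioppoli's inequality bounds
$\limsup E(B_J)$ by $C\sup_{2B_J}|\nabla\psi|$ for the limit flow. By
Eq.~(\ref{ideal}) and scaling,
\[
\limsup\sum_JE(B_J)\le C\sum_{j=0}^{m_0}\rho^{2\nu j}\rho^{c(m_0-j)},
\]
which is below $1/4$ for large $m_0$. So there is an $m_1\ge m_0$ such
that the sum over generation $m_0$ is at most $E(B_I)/2$ whenever
$m\ge m_1$. Iterate this until fewer than $m_1$ generations remain. Those
cost a bounded factor, because the disc of a segment lies in the disc of
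its parent. This proves Eq.~(\ref{damp}).

We can now describe the generator. Put $r=2^{-1/D}<2^{-1/2}$, and choose
$0<\beta<x_0$ with $x_0+2^{-1/2}r<\frac12-\beta$. Let the chamber $Q$ be
a smooth convex domain in $\{y<0\}$, symmetric about $x=0$, with closure
in $T$. Its boundary is to contain a horizontal piece around the origin
and two vertical sides $x=\pm x_0$ longer than $r$. In the interior of
these sides choose two mirror-image segments of length $r$, called
{\it active}. Their pentagons have their apexes in $Q$ and extend
sideways into the solid. They are disjoint and lie in $T\cap\{y<0\}$.

The position of the active segments needs some care. Define $\Psi$ by
$\int_Q\Psi\Delta^2G=\Delta G(0)$ for all $G\in H^4\cap H_0^2(Q)$. It is
the flow in $Q$ driven by a concentrated slip at the origin. It is
nonzero, even in $x$, biharmonic, and no-slip on
$\partial Q\setminus\{0\}$. We claim that $\Delta\Psi$ does not vanish
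identically on the vertical sides. Otherwise odd reflection would extend
$\Psi$ to a horizontal strip, as
\[
\Psi=\sum_k\sin k(x-x_0)\,
[(A_k+A_k'y)e^{ky}+(A_{-k}+A_{-k}'y)e^{-ky}],
\]
where $k$ runs over the positive multiples of $\pi/(2x_0)$. The condition
$\partial_x\Psi=0$ at $x=x_0$ would read $F_1(y)+yF_2(y)=0$. Here $F_1$
and $F_2$ are holomorphic in a vertical strip of the complex $y$ plane
and have period $4ix_0$. This forces $F_1=F_2=0$ and hence $\Psi=0$, a
contradiction. Since $\Delta\Psi$ is analytic along the sides, we can
slide the active segments so that $\Delta\Psi$ has a common value
$\omega_0\ne0$ at their midpoints.

Take the union of $[-\frac12,\frac12]$ and $\partial Q$, and remove the
aperture $(-w,w)$. Give the two lips a small thickness and round them
off. This produces a smooth simple arc from $-\frac12$ to $\frac12$,
within Hausdorff distance $\kappa$ of the original figure, and unchanged
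on the vertical sides and near the ends. Outside the active segments,
inscribe in it a polygon with nearly equal sides $I$, much shorter than
$\kappa$. Replace each $I$ by its $m$th Koch prefractal, whose segments
we call {\it passive}. This is the generator. When the sides $I$ are
short enough, all its pentagons lie in $T$, and their closures meet only
at common ends of consecutive segments. All prefractals and their limit
are then simple curves. The parameters are chosen in the order
$\varepsilon$, $w$, $\kappa$, $|I|$, $m$, and constants written $C$ or
$c$ below do not depend on them.

Let $B_0\subset T$ be a small disc about the origin, whose lower half
lies in $Q$ and whose closure avoids the closed active pentagons. Let
$T^+$ be the union of $T$ and a thin neighborhood of its base segment. We
take it so thin that the copies of $T^+$ on the active segments lie
compactly in $T\cap\{y<0\}$ and avoid $B_0$. For no-slip flows over a
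flat wall in the upper half $B_0^+$ of $B_0$, boundary regularity gives
$|\Delta\psi(0)|\le C\|\psi\|_{L^2(B_0^+)}$. So there is a
$g_0\in L^2(B_0^+)$ with $\int g_0\psi=\Delta\psi(0)$ for all such flows.

Now consider the shear flow over the $n$th prefractal, and a segment $S$
of any generation up to $n$. Map $S$ to $[-\frac12,\frac12]$ and divide
the stream function by $|S|$, which preserves $E$. In these coordinates
put $E_S=E(T^+)$ and $b_S=\int g_0\psi$. Poincar\'e's inequality gives
$|b_S|\le CE_S$. The aperture transmits essentially only the shear $b_S$.
More precisely, {\it for small $w$ and then small $\kappa$ there is a
$\lambda\ne0$ such that each active child $S'$ of each $S$ satisfies}
\begin{equation}
|b_{S'}-\lambda b_S|\le\varepsilon^2|\lambda|E_S,\qquad
E_{S'}\le C|\lambda|\,(|b_S|+\varepsilon^2E_S).
\label{transfer}
\end{equation}

To prove this, normalize $E_S=1$ and fix $w$. Let $E_-\le1$ be the value
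of $E$ on all the fluid behind the aperture and outside $\frac12B_0$, so
that $E_{S'}\le E_-$. By compactness it is enough to prove
Eq.~(\ref{transfer}), with a margin, for limits along sequences with
$\kappa\to0$ and with $n$, $m$ and $|I|$ arbitrary. We keep the notation
$\psi$, $b_S$, $E_-$ for the limits. The limit flow is biharmonic in
$B_0^+$, in $Q$ and across the aperture. By Poincar\'e's inequality it is
no-slip on $\partial Q$, except on this aperture and on the apertures, of
width $2rw$, of the two active children.

In each half of $B_0$, let $\psi^0$ be the biharmonic function with the
Dirichlet data of $\psi$ on the semicircle and zero data on the diameter.
Comparison with a cutoff of $\psi$ shows that its derivatives near the
origin are $O(1)$ above and $O(E_-)$ below. The difference
$\psi^1=\psi-\psi^0$ belongs to the space $H_0^2$ of the disc slit along
$\{y=0,\ |x|\ge w\}$. On that space put
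$\mathcal A(\chi)=\int_{-w}^w\partial_y\chi\,dx$. The trace and
Poincar\'e inequalities, with scaling, give
\[
\int_{-w}^w|\partial_y\chi|\,dx\le Cw\|\Delta\chi\|_2,\qquad
\int_{-w}^w|\chi|\,dx\le Cw^2\|\Delta\chi\|_2 .
\]
Write the squared norm of $\mathcal A$ as $c_ww^2$. The slit discs,
rescaled by $1/w$, increase as $w\downarrow0$. So $c_w$ increases to a
finite positive limit. Green's formula, with brackets denoting the jump
from below to above, gives
\begin{align*}
\int\Delta\psi^1\Delta\chi
&=\int_{-w}^w\big([\Delta\psi^0]\,\partial_y\chi
-[\partial_y\Delta\psi^0]\,\chi\big)dx\\
&=\big(\Delta\psi^0(0^+)+O(E_-)\big)\mathcal A(\chi)
+O(w^2)\|\Delta\chi\|_2 .
\end{align*}
Hence $\|\Delta\psi^1\|_2\le Cw$ and $b_S=\Delta\psi^0(0^+)+O(w)$. Taking
for $\chi$ the Riesz representative of $\mathcal A$, we find
\begin{equation}
\mathcal A(\psi)=c_ww^2\big(b_S+O(w+E_-)\big).
\label{slip}
\end{equation}

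To follow the flow into the chamber, let $g\in L^2(Q)$ vanish on
$\frac14B_0$, and solve $\Delta^2G=g$ in $H_0^2(Q)$. Then
$\int_Qg\psi=\int_{\partial Q}(\psi\,\partial_n\Delta G-\Delta G\,\partial_n\psi)$.
By elliptic regularity, $\|g\|_2$ controls $G$ in $H^4(Q)$ and all its
derivatives near the origin. The main aperture therefore contributes
$-\mathcal A(\psi)\Delta G(0)+O(w^3)\|g\|_2$. The two others contribute
$O(wE_-)\|g\|_2$, by the trace inequality in half-discs of radius $2rw$.
Since $\Delta G(0)=\int g\Psi$, duality gives
\begin{equation}
\|\psi+\mathcal A(\psi)\Psi\|_{L^2(Q\setminus\frac14B_0)}\le C(w^3+wE_-).
\label{chamber}
\end{equation}

The fluid behind the aperture has no other entrance. Apply Caccioppoli's
inequality to it before passing to the limit, with a cutoff that varies
only in $\frac12B_0\setminus\frac13B_0$. Regularity of the limit along
the flat wall then gives
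$E_-\le C\|\psi\|_{L^2(Q\setminus\frac14B_0)}$. With Eq.~(\ref{chamber}),
this implies $E_-\le C(|\mathcal A(\psi)|+w^3)$ for small $w$. So
$E_-=O(w^2)$, and Eqs.~(\ref{slip}) and (\ref{chamber}) yield
\[
b_{S'}=-r\omega_0c_ww^2\,b_S+O(w^3),\qquad
E_{S'}\le Cw^2(|b_S|+w).
\]
This proves Eq.~(\ref{transfer}), with $\lambda=-r\omega_0c_ww^2$ and
$w\ll\varepsilon^2$.

Finally we count the stress, starting with a lower bound. Over the unit
segment $S_0$ of generation zero, $E_{S_0}\le C$ by comparison with a
fixed trial function. As $w,\kappa\to0$, every weak limit of the flow
equals $y^2/2$ for $y>0$, so $b_{S_0}\to1$ uniformly in $n$. For small
$\varepsilon$ we may thus assume $|b_{S_0}|\ge\varepsilon E_{S_0}$. By
Eq.~(\ref{transfer}), the inequality $|b_S|\ge\varepsilon E_S$ passes to
active children, and $|b_{S'}|\ge|\lambda|(1-\varepsilon)|b_S|$.

For a segment $S$ of the last generation, the wall in $T(S)$ is flat.
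Flat-wall estimates on discs shrinking geometrically toward the ends of
$S$, together with Eq.~(\ref{hole}), give $\int_S\tau\,dl\le CE_S$. In
rescaled coordinates, the signed stress equals $b_S$ at the midpoint and
has derivative $O(E_S)$ nearby. If $|b_S|\ge\varepsilon E_S$, it follows
that $\int_S\tau\,dl\ge c\varepsilon|b_S|$. Summing over the $2^n$
entirely active lines of descent, we obtain
\begin{equation}
\int\tau\,dl\ge c\varepsilon\,[2|\lambda|(1-\varepsilon)]^n .
\label{lower}
\end{equation}

For upper bounds use $\|S\|=|b_S|+\varepsilon E_S$. Equation
(\ref{transfer}) gives $\|S'\|\le|\lambda|(1+C\varepsilon)\|S\|$ for each
active child. Put $\Theta=m\ln(1/\rho)$. The discs $B_I$ of the inscribed
polygon lie in $T^+$, and their number does not depend on $m$. For large
$m$, Eq.~(\ref{damp}) therefore shows that the passive children together
satisfy $\sum\|J\|\le|\lambda|e^{-c\Theta/2}\|S\|$. We also take $m$ so
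large that there are at most $e^{2\Theta}$ passive segments, each longer
than $e^{-2\Theta}$, and that $e^{-\Theta}$ and $e^{-c\Theta/4}$ are at
most $\varepsilon$.

Label each final segment by a word of length $n$ in three letters, which
record at each generation whether its ancestor was the first active
child, the second, or a passive one. Let $j$ be the number of passive
letters. By the preceding bounds and Eq.~(\ref{lower}), all the segments
with a given word carry together a fraction of the stress at most
\begin{equation}
C'\,2^{-n}e^{C\varepsilon n}e^{-c\Theta j/2},
\label{word}
\end{equation}
with $C'$ independent of $n$. Let $\langle\cdot\rangle$ denote the
average with weights $\phi_S^i$. Summation over the words gives
$\langle e^{c\Theta j/4}\rangle\le C'e^{C\varepsilon n}(1+\varepsilon)^n$.
By Jensen's inequality, $\Theta\langle j\rangle\le C\varepsilon n+O(1)$.
Equation (\ref{word}) bounds the entropy from below. Gibbs' inequality,
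with weight 1 for each active child and $e^{-3\Theta}$ for each passive
one, bounds it from above:
\[
n\ln2-C\varepsilon n-O(1)\le-\sum_i\phi_S^i\ln\phi_S^i
\le n\ln(2+\varepsilon)+3\Theta\langle j\rangle .
\]
Likewise $-\sum_i\phi_S^i\ln\ell_i=n\ln(1/r)+O(\Theta\langle j\rangle)$.
For large $n$ we conclude that
$D_1^S=\ln2/\ln(1/r)+O(\varepsilon)=D+O(\varepsilon)$. Since
$\varepsilon$ is arbitrary, this proves (III).

In summary, viscous and Laplacian screening follow different laws. On
weakly rough walls the stress varies as the square of the charge. On Koch
walls of small angle its total decays with the generation, it
concentrates away from the harmonic measure, and its information
dimension is $4-3D_f$ to leading order. Among self-similar walls this
dimension comes arbitrarily close to every value between 0 and 2, while
the harmonic measure always has dimension 1. The analogy of
Ref.~\cite{Andrade} therefore cannot rest on a general theorem of
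Makarov's type. Our small-angle formulas do not determine the exponents
of the right-angled curve simulated there. The walls in (III) use very
unequal segment lengths, and we have not determined the range of $D_1^S$
for generators with equal segments.

\end{document}
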